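\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{dsfont}
\usepackage{hyperref}
\hypersetup{colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=black}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\unit}{\mathds{1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\oB}{\overline{\B}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Hom}{\mathrm{Hom}}
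\newcommand{\End}{\mathrm{End}}
\newcommand{\ra}{\mathrm{ra}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\FP}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}

\title[Local modules via left and right multiplication]{Local Module Categories via Left and Right Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yadav and Shimizu expressed the Frobenius--Perron dimension and the M\"uger
center of the category of local modules over a commutative simple algebra in
terms of its largest transparent subalgebra. We give a simpler proof of their
theorem, for all braided finite tensor categories. Two computations of
morphism spaces and one dimension count replace the centralizer theorems and
the nondegeneracy of the Drinfeld center.
\end{abstract}

\maketitle


\section{Introduction}

The ground field $\kk$ is algebraically closed, of any characteristic. The
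local modules over a commutative simple algebra $A$ in a braided finite tensor
category $\B$ form a braided finite tensor category $\B_A^{\loc}$. For
nondegenerate $\B$, its dimension and nondegeneracy were studied in
\cite{DMNO,LW,SYa}. Yadav and Shimizu \cite{YS} settled the general case.
Their answer involves the largest subobject $A':=A\cap\Z_2(\B)$ of $A$ that
lies in the M\"uger center, which is a subalgebra of $A$. This paper gives a
simpler proof of their theorem. We denote Frobenius--Perron dimensions by $\FP$
and right adjoints by $(-)^{\ra}$.

\begin{theorem}[Main theorem, {\cite[Theorem~1.1]{YS}}]\label{thm:main}
Suppose that $A$ is a commutative simple algebra in a braided finite tensor
category $\B$. Write $\oB$ for $\B$ with its braiding reversed, and
\[
  F_A^-:\oB\longrightarrow\Z(\B_A)
\]
for the central lift of the free-module functor given by the inverse braiding.
\begin{enumerate}
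  \item As subalgebras of $A$, we have
  $(F_A^-)^{\ra}(\unit_{\Z(\B_A)})\cong A'$. Corestricting $F_A^-$ yields a
  braided equivalence $\im(F_A^-)\simeq\overline{\B_{A'}}$.
  \item We have
  \[
    \FP(\B_A^{\loc})=\frac{\FP(\B)\,\FP_{\B}(A')}{\FP_{\B}(A)^2}.
  \]
  \item As braided tensor categories,
  $\Z_2(\B_A^{\loc})\simeq\Z_2(\B_{A'})\simeq\bigl(\Z_2(\B)\bigr)_{A'}$.
\end{enumerate}
\end{theorem}

The only earlier proof that we know is the one in \cite{YS}; the sequel
\cite{SYb} takes Parts~(1) and~(2) as input. That proof identifies
$\B_A^{\loc}$ with the centralizer of $\D:=\im(F_A^-)$ in $\Z(\B_A)$, by a
corrected form of \cite[Theorem~5.13]{SYa}. It then invokes the
factorizability and nondegeneracy of the Drinfeld center, the centralizer
dimension formula, and the double-centralizer theorem
\cite[Theorems~4.2 and~4.9]{Shi}. It also uses the theorem that all subalgebras
of $A$ are simple.

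None of these results is used here. We need the fact that $\B_A$ and
$\B_A^{\loc}$ are finite tensor categories, which the statement presupposes.
The other inputs are four textbook facts that involve no braiding and a
standard monadicity lemma. They are recalled in \S\ref{sec:preliminaries}.

The proof occupies \S\ref{sec:main-theorem}. Its first computation tests a
half-braiding on free modules and finds the transparent part of an object. This
gives Part~(1). The second compares right multiplication by $M$ and left
multiplication by $N$ as $\D$-module endofunctors of $\B_A$. A morphism from
the former to the latter is just a map from $M$ to the local part of $N$.
Counting these morphisms gives $\FP(\D)\FP(\B_A^{\loc})=\FP(\B_A)^2$, and hence
Part~(2). The count is unchanged if we adjoin to $\D$ all objects that
centralize the local modules. These objects therefore lie in $\D$ already, and
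the first computation then gives Part~(3).

The closest precedent for the method is due to B\"ockenhauer and Evans
\cite[Proposition~3.1]{BE}. For braided subfactors they obtain the counterpart
of Part~(2) by comparing the two $\alpha$-induced systems, their intersection,
and the system they generate. They use the monodromy matrix, and hence
semisimplicity. In its place we use a case of the duality of Etingof and Ostrik
between injective and surjective tensor functors \cite{EO},
\cite[\S7.17]{EGNO}, for which we include a short proof. Our count is a variant
of the formula for the join of two tensor subcategories
\cite[Lemma~4.8]{Shi}, on which Shimizu's centralizer formula also rests. It
needs no coends or Hopf monads.


\section{Preliminaries}\label{sec:preliminaries}

\subsection{Finite tensor categories}

Our terminology is that of \cite{EGNO}. Tensor functors are exact, and tensor
subcategories are full and closed under subquotients. The image $\im(G)$ of a
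tensor functor $G:\X\to\Y$ consists of the subquotients of the objects $G(X)$,
and $G$ is \emph{surjective} if $\im(G)=\Y$. For a tensor subcategory
$\X\subseteq\Y$ and $Y\in\Y$, the largest subobject of $Y$ lying in $\X$ is
denoted by $Y\cap\X$.

If $X_i$ are the simple objects of a finite tensor category $\X$, with
projective covers $P_i$, then
\begin{equation}\label{eq:fp}
  \FP(\X)=\sum_i\FP(X_i)\FP(P_i),
  \qquad
  \FP(X)=\sum_i\FP(X_i)\dim\Hom(P_i,X)\quad(X\in\X).
\end{equation}
Duality and tensor functors preserve the dimension of an object, so we omit the
subscript in $\FP_{\X}(X)$. The following facts about finite tensor categories
$\X$ and $\Y$ go back to \cite{EO}.

\begin{itemize}
  \item[(F1)] Every tensor functor $G:\X\to\Y$ satisfies
  $\FP(\X)=\FP(\im(G))\,\FP(G^{\ra}(\unit))$ \cite[Lemma~6.2.4]{EGNO}.
  \item[(F2)] If $\X\subseteq\Y$ is a tensor subcategory, then
  $\FP(\X)\leq\FP(\Y)$, with equality only if $\X=\Y$
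  \cite[Proposition~6.3.3]{EGNO}.
  \item[(F3)] A surjective tensor functor $G:\X\to\Y$ preserves projective
  objects \cite[Theorem~6.1.16]{EGNO}. Since projective objects of $\Y$ are
  injective, each is a direct summand of some $G(P)$ with $P$ projective. In
  particular, every object of $\Y$ is a quotient of some $G(X)$.
  \item[(F4)] Let $\M$ be an indecomposable $\X$-module category that is
  \emph{exact}, meaning that a projective object of $\X$ sends every object of
  $\M$ to a projective one. Then the right exact module endofunctors of $\M$
  form a finite tensor category $\End_{\X}(\M)$ under composition, and
  $\FP(\End_{\X}(\M))=\FP(\X)$ \cite[\S7.12 and Corollary~7.16.7]{EGNO}.
\end{itemize}

Two objects of a braided tensor category $\Y$ \emph{centralize} each other if
their double braiding is the identity. The objects that centralize every member
of a class $\X$ form a tensor subcategory $\Z_2(\X\subseteq\Y)$. The objects of
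$\Z_2(\Y):=\Z_2(\Y\subseteq\Y)$ are called \emph{transparent}.

\subsection{Local modules and central lifts}

Let $\B$ and $A$ be as in Theorem~\ref{thm:main}, and let $c$ be the braiding
of $\B$. A right $A$-module $(M,a_M)$ becomes a bimodule through the left action
$a_M\circ c_{A,M}$. This makes $\C:=\B_A$ monoidal under $\otimes_A$, with unit
$A$. We write $\pi:M\otimes N\to M\otimes_AN$ for the projection. A module $N$
is \emph{local} if
\begin{equation}\label{eq:local}
  a_N\circ c_{N,A}^{-1}=a_N\circ c_{A,N}.
\end{equation}
By \cite[Theorem~7.1]{CSZ} and \cite[Theorem~5.5]{SYa}, the simplicity of $A$
implies that $\C$ is a finite tensor category and that the local modules form a
tensor subcategory $\B_A^{\loc}$. For $N\in\C$, set
$N^{\loc}:=N\cap\B_A^{\loc}$.

The free-module functor $F:\B\to\C$, $F(X)=X\otimes A$, is a surjective tensor
functor, and its right adjoint is the forgetful functor. Hence (F1) gives
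\begin{equation}\label{eq:dim-C}
  \FP(\C)=\FP(\B)/\FP(A).
\end{equation}
Inserting the unit of $A$ and applying $\pi$ gives isomorphisms
\begin{equation}\label{eq:free}
  X\otimes M\cong F(X)\otimes_AM,
  \qquad
  M\otimes X\cong M\otimes_AF(X).
\end{equation}

We denote the half-braiding of $V\in\Z(\C)$ by
$\sigma_{V,M}:V\otimes_AM\to M\otimes_AV$, and use two standard families of
central objects; see \cite{Par} and \cite[\S8.8]{EGNO}.
\begin{itemize}
  \item For $X\in\B$, the object $F_A^-(X)$ is $F(X)$ with the half-braiding
  that corresponds to $c_{M,X}^{-1}$ under \eqref{eq:free}.
  \item For $N\in\B_A^{\loc}$, the object $Q(N)$ is $N$ with the half-braiding
  determined by $\sigma_{Q(N),M}\circ\pi=\pi\circ c_{N,M}$. Here $M$ need not
  be local: \eqref{eq:local} for $N$ suffices for $c_{N,M}$ to descend to an
  isomorphism of modules.
\end{itemize}
The object $Q(A)$ is the unit of $\Z(\C)$, and the maps $\sigma_{Q(N),M}$ with
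$M$ local form the braiding of $\B_A^{\loc}$. Under \eqref{eq:free}, we have
$\sigma_{Q(N),F(X)}=c_{N,X}$ and $\sigma_{F_A^-(X),N}=c_{N,X}^{-1}$. Therefore
\begin{equation}\label{eq:D-in-E}
  \D:=\im(F_A^-)
  \ \subseteq\
  \E:=\Z_2\bigl(Q(\B_A^{\loc})\subseteq\Z(\C)\bigr).
\end{equation}

\subsection{Induced algebras}

For a tensor functor $G$, the object $K=G^{\ra}(\unit)$ is an algebra, and the
counit $G(K)\to\unit$ is an algebra map. We need the braided form of the
comparison theorem of Brugui\`eres and Natale \cite{BN}. Note that every module
over a transparent commutative algebra is local.

\begin{lemma}\label{lem:comparison}
Let $G:\X\to\Y$ be a surjective braided tensor functor between braided finite
tensor categories, and suppose that $K=G^{\ra}(\unit)$ is commutative and
transparent. Then there is a braided equivalence $\X_K\simeq\Y$ that takes the
free-module functor to $G$.
\end{lemma}

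\begin{proof}
By (F3), the functor $G^{\ra}$ is exact and faithful, hence monadic. The
projection formula $G^{\ra}G(X)\cong X\otimes K$ identifies its monad with
$-\otimes K$. Thus $G^{\ra}$ lifts to an equivalence $\Y\to\X_K$, whose left
adjoint is $M\mapsto G(M)\otimes_{G(K)}\unit$. This adjoint sends $X\otimes K$
to $G(X)$. It is braided monoidal, because it is $G$ followed by extension of
scalars along the map $G(K)\to\unit$ of transparent commutative algebras.
\end{proof}


\section{Proof of the Main Theorem}\label{sec:main-theorem}

We keep the notation $\C$, $\D$ and $\E$ of \S\ref{sec:preliminaries}, and
suppress associativity and unit constraints.

\subsection{Proof of Theorem~\ref{thm:main}(1)}\label{subsec:part1}

The first computation detects transparency.

\begin{lemma}\label{lem:transparent}
Let $N$ be a local module and $f:X\to N$ a morphism in $\B$. The corresponding
module map $F(X)\to N$ is a morphism $F_A^-(X)\to Q(N)$ in $\Z(\C)$ if and only
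if $f$ factors through $N\cap\Z_2(\B)$.
\end{lemma}

\begin{proof}
Under \eqref{eq:free}, compatibility with the half-braidings at $M\in\C$ reads
\[
  \pi\circ c_{M,N}^{-1}\circ(f\otimes\id_M)
  =
  \pi\circ c_{N,M}\circ(f\otimes\id_M)
  \ :\ X\otimes M\longrightarrow M\otimes_AN.
\]
This holds if the image of $f$ is transparent. Conversely, take $M=F(Y)$ with
$Y\in\B$, and restrict along $Y\to F(Y)$. By \eqref{eq:free}, we obtain
$c_{Y,N}^{-1}\circ(f\otimes\id_Y)=c_{N,Y}\circ(f\otimes\id_Y)$. Thus the image
of $f$ centralizes every $Y$.
\end{proof}

Set $K:=(F_A^-)^{\ra}(\unit)$. The counit $F(K)\to A$ corresponds to an algebra
map $k:K\to A$, and composition with $k$ is the injection
\[
  \Hom_{\B}(X,K)
  \cong\Hom_{\Z(\C)}(F_A^-(X),\unit)
  \subseteq\Hom_{\C}(F(X),A)
  \cong\Hom_{\B}(X,A).
\]
Its image is $\Hom_{\B}(X,A')$, by Lemma~\ref{lem:transparent} with $N=A$.
Hence $k$ is an isomorphism onto $A'$. Lemma~\ref{lem:comparison}, applied to
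$\oB\to\D$, now gives a braided equivalence
$\D\simeq(\oB)_{A'}=\overline{\B_{A'}}$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(2)}

Part~(2) uses the case $\cS=\D$ of the next result, and Part~(3) also uses the
case $\cS=\E$.

\begin{proposition}\label{prop:count}
Every tensor subcategory $\cS$ of $\Z(\C)$ with $\D\subseteq\cS\subseteq\E$
satisfies
\[
  \FP(\cS)\,\FP(\B_A^{\loc})=\FP(\C)^2.
\]
\end{proposition}

\begin{proof}
Let $V\in\cS$ act on $\C$ by $V\otimes_A-$. The forgetful functor $\cS\to\C$ is
surjective because $\cS\supseteq\D$. By (F3), the $\cS$-module category $\C$ is
therefore exact and indecomposable. For $M,N\in\C$, consider the $\cS$-module
endofunctors
\[
  R_M:=-\otimes_AM,
  \qquad
  L_N:=N\otimes_A-,
\]
whose module constraints are given by associativity and by the half-braidings
$\sigma_{V,N}$, respectively. Left and right multiplication commute, so they
define a tensor functor
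\[
  H:\C\boxtimes\C^{\rev}\longrightarrow\End_{\cS}(\C),
  \qquad
  N\boxtimes M\longmapsto L_N\circ R_M,
\]
where $\C^{\rev}$ is $\C$ with the opposite tensor product. By (F1), it suffices
to show that $\FP(H^{\ra}(\unit))=\FP(\B_A^{\loc})$ and
$\FP(\im(H))=\FP(\cS)$.

\medskip\noindent
\emph{Step 1: evaluation at the unit $A$ gives
$\Hom(R_M,L_N)\cong\Hom_{\C}(M,N^{\loc})$.}
A morphism $\tau:R_M\to L_N$ is a natural transformation
$\tau_Y:Y\otimes_AM\to N\otimes_AY$ such that
\begin{equation}\label{eq:tau}
  \tau_{V\otimes_AY}
  =(\sigma_{V,N}\otimes_A\id_Y)\circ(\id_V\otimes_A\tau_Y)
  \qquad(V\in\cS,\ Y\in\C).
\end{equation}
Set $g:=\tau_A:M\to N$. Taking $Y=A$ and $V=F_A^-(X)$ gives
$\tau_{F(X)}=c_{N,X}^{-1}\circ(\id_X\otimes g)$ under \eqref{eq:free}. Every
module is a quotient of a free one, so $g$ determines $\tau$. Naturality of
$\tau$ along the multiplication $F(A)\to A$ says that
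\[
  a_N\circ c_{N,A}^{-1}\circ(\id_A\otimes g)
  =g\circ a_M\circ c_{A,M}
  =a_N\circ c_{A,N}\circ(\id_A\otimes g).
\]
Thus the image of $g$ is local.

Conversely, $Q(N^{\loc})$ centralizes $\cS$ because $\cS\subseteq\E$. By the
hexagon axiom, the maps $\sigma_{Q(N^{\loc}),Y}^{-1}$ therefore satisfy
\eqref{eq:tau} and define a morphism $R_{N^{\loc}}\to L_{N^{\loc}}$. Any
$g:M\to N^{\loc}$ is then the value at $A$ of the composite
$R_M\xrightarrow{R_g}R_{N^{\loc}}\to L_{N^{\loc}}\to L_N$.

\medskip\noindent
\emph{Step 2: $\FP(H^{\ra}(\unit))=\FP(\B_A^{\loc})$.}
Let $X_i$ be the simple objects of $\C$, with projective covers $P_i$. The
simple objects of $\C\boxtimes\C^{\rev}$ are the $X_i\boxtimes X_j$, with
projective covers $P_i\boxtimes P_j$. Duality and Step~1 give
\[
  \Hom\bigl(P_i\boxtimes P_j,H^{\ra}(\unit)\bigr)
  \cong\Hom(R_{P_j},L_{{}^*P_i})
  \cong\Hom_{\C}\bigl(P_j,({}^*P_i)^{\loc}\bigr).
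\]
By \eqref{eq:fp}, it follows that
\[
  \FP(H^{\ra}(\unit))=\sum_i\FP(X_i)\,\FP\bigl(({}^*P_i)^{\loc}\bigr).
\]
Now ${}^*P_i$ is the injective hull of ${}^*X_i$ in $\C$. Hence
$({}^*P_i)^{\loc}$ vanishes unless $X_i$ is local. If $X_i$ is local, then
$({}^*P_i)^{\loc}$ is the injective hull of ${}^*X_i$ in $\B_A^{\loc}$, so it is
dual to the projective cover of $X_i$ in $\B_A^{\loc}$. The sum is therefore
$\FP(\B_A^{\loc})$.

\medskip\noindent
\emph{Step 3: $\W:=\im(H)$ has dimension $\FP(\cS)$.}
The category $\W$ acts on $\C$ by evaluation. This module category is
indecomposable because $\W$ contains every $L_N$. It is exact because, by (F3),
each projective object of $\W$ is a summand of a direct sum of functors
$P_i\otimes_A-\otimes_AP_j$.

For $V\in\cS$, the constraints $T(V\otimes_AY)\cong V\otimes_AT(Y)$ of the
functors $T\in\W$ make $V\otimes_A-$ a $\W$-module functor. This defines a
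tensor functor $J:\cS\to\End_{\W}(\C)$. Let $\theta:J(V_1)\to J(V_2)$ be a
morphism. Its compatibility with the functors $R_M$ says that
$\theta_M=\theta_A\otimes_A\id_M$. Its compatibility with the functors $L_N$
then says that $\theta_A$ commutes with the half-braidings. Hence $J$ is fully
faithful, and $J^{\ra}(\unit)\cong\unit$. By (F1), (F2) and (F4),
\[
  \FP(\cS)=\FP(\im(J))
  \leq\FP(\End_{\W}(\C))=\FP(\W)
  \leq\FP(\End_{\cS}(\C))=\FP(\cS).
  \qedhere
\]
\end{proof}

Part~(1) and (F1) give $\FP(\D)=\FP(\B)/\FP(A')$. Together with
\eqref{eq:dim-C} and Proposition~\ref{prop:count} for $\cS=\D$, this yields
\[
  \FP(\B_A^{\loc})
  =\frac{\FP(\C)^2}{\FP(\D)}
  =\frac{\FP(\B)\,\FP(A')}{\FP(A)^2},
\]
which is Part~(2). \qed

\begin{remark}
Suppose that $A'\cong\unit$. Then the objects of $\End_{\D}(\C)$ correspond to
the $A$-bimodules in $\B$. The functors $R_M$ and $L_M$ correspond to $M$ with
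the left actions $a_M\circ c_{A,M}$ and $a_M\circ c_{M,A}^{-1}$, which for free
$M$ are the two $\alpha$-inductions. Step~3 is then a nonsemisimple form of the
generating property of $\alpha$-induction \cite[Theorem~5.10]{BEK}, and Step~2
corresponds to the identity $w_0=w_+^2/w_\alpha$ of \cite[Proposition~3.1]{BE}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}(3)}

If $X\in\B$ is transparent, then $F(X)$ is local. Under \eqref{eq:free}, its
braidings with a local module $N$ are $c_{X,N}$ and $c_{N,X}$. Hence $F$
restricts to a braided tensor functor
\[
  G:\Z_2(\B)\longrightarrow\Z_2(\B_A^{\loc}).
\]
For transparent $X$, we have
$\Hom(G(X),A)\cong\Hom_{\B}(X,A)=\Hom_{\B}(X,A')$. As in
\S\ref{subsec:part1}, it follows that $G^{\ra}(\unit)\cong A'$ as algebras.

We claim that $G$ is surjective. Proposition~\ref{prop:count} gives
$\FP(\D)=\FP(\E)$, so $\D=\E$ by (F2). Let $N\in\Z_2(\B_A^{\loc})$. Then $Q(N)$
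belongs to $\E=\D$, and (F3) provides an epimorphism $F_A^-(X)\to Q(N)$. By
Lemma~\ref{lem:transparent}, the underlying module map factors through
$F(N\cap\Z_2(\B))$. Thus $N$ is a quotient of $G(N\cap\Z_2(\B))$, which proves
the claim. Lemma~\ref{lem:comparison} now gives a braided equivalence
\begin{equation}\label{eq:center}
  \Z_2(\B_A^{\loc})\simeq\bigl(\Z_2(\B)\bigr)_{A'}.
\end{equation}

Finally, the unit object of $\B_{A'}$ is simple by Part~(1), so $A'$ is a
commutative simple algebra. We may therefore apply \eqref{eq:center} with $A'$
in place of $A$. Since $(A')'=A'$ and $\B_{A'}^{\loc}=\B_{A'}$, we obtain
$\Z_2(\B_{A'})\simeq(\Z_2(\B))_{A'}$. \qed


\begin{thebibliography}{DMNO13}

\bibitem[BE00]{BE}
J.~B\"ockenhauer and D.~E. Evans,
\emph{Modular invariants from subfactors: Type I coupling matrices and
intermediate subfactors},
Comm. Math. Phys. \textbf{213} (2000), 267--289.

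\bibitem[BEK99]{BEK}
J.~B\"ockenhauer, D.~E. Evans, and Y.~Kawahigashi,
\emph{On $\alpha$-induction, chiral generators and modular invariants for
subfactors},
Comm. Math. Phys. \textbf{208} (1999), 429--487.

\bibitem[BN11]{BN}
A.~Brugui\`eres and S.~Natale,
\emph{Exact sequences of tensor categories},
Int. Math. Res. Not. IMRN (2011), no.~24, 5644--5705.

\bibitem[CSZ25]{CSZ}
K.~Coulembier, M.~Stroi\'nski, and T.~Zorman,
\emph{Simple algebras and exact module categories},
arXiv:2501.06629.

\bibitem[DMNO13]{DMNO}
A.~Davydov, M.~M\"uger, D.~Nikshych, and V.~Ostrik,
\emph{The Witt group of non-degenerate braided fusion categories},
J. Reine Angew. Math. \textbf{677} (2013), 135--177.

\bibitem[EGNO15]{EGNO}
P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik,
\emph{Tensor categories},
Math. Surveys Monogr., vol.~205, Amer. Math. Soc., 2015.

\bibitem[EO04]{EO}
P.~Etingof and V.~Ostrik,
\emph{Finite tensor categories},
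Mosc. Math. J. \textbf{4} (2004), 627--654.

\bibitem[LW22]{LW}
R.~Laugwitz and C.~Walton,
\emph{Constructing non-semisimple modular categories with local modules},
arXiv:2202.08644.

\bibitem[Par95]{Par}
B.~Pareigis,
\emph{On braiding and dyslexia},
J. Algebra \textbf{171} (1995), 413--425.

\bibitem[Shi19]{Shi}
K.~Shimizu,
\emph{Non-degeneracy conditions for braided finite tensor categories},
Adv. Math. \textbf{355} (2019), 106778.

\bibitem[SY26a]{SYa}
K.~Shimizu and H.~Yadav,
\emph{Commutative exact algebras and modular tensor categories},
2026. Theorem numbers as cited in \cite{YS}.

\bibitem[SY26b]{SYb}
K.~Shimizu and H.~Yadav,
\emph{A Galois connection between subalgebras and tensor subcategories},
arXiv:2609.04073.

\bibitem[YS26]{YS}
H.~Yadav and K.~Shimizu,
\emph{Transparent subalgebras and local module categories},
arXiv:2608.19153.

\end{thebibliography}

\end{document}
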